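\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ve}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\mps}{m^{ps}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Horocycles and linear orbits]{Equidistribution of horocycles and of linear orbits for finitely generated Fuchsian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Maucourant and Schapira for integrals along the horocycles of a geometrically finite hyperbolic surface. Its only dynamical input is the mixing of the geodesic flow. We then recover their results on the order of growth and the logarithmic averages of orbit sums in $\R^2$.
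\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and earlier work}

Up to sign, a nonzero vector of $\R^2$ is a horocycle of the hyperbolic plane $\Hy$. Ledrappier \cite{L} used this duality to find the distribution of the dense orbits of a lattice of $\SL(2,\R)$ in the plane, starting from the equidistribution of horocycles in finite volume \cite{F,DS}. Nogueira \cite{N} treated $\SL(2,\Z)$ by arithmetic means. Maucourant and Schapira \cite{MS} then considered finitely generated groups whose covolume may be infinite. Their work rests on an asymptotic formula for integrals along horocycles, Theorem \ref{main} below.

The proof in \cite{MS} is the last of four steps. Burger \cite{Bu} and Roblin \cite{Ro} classified the invariant measures of the horocyclic flow. Schapira \cite{Sch2} derived a non-divergence theorem from a shadow lemma valid in the cusps. In \cite{Sch3} she combined these results to identify the limits of Patterson--Sullivan averages on horocycles. Finally, \cite{MS} passes to Lebesgue averages by means of flow boxes and transverse measures. The formula has since been extended to higher dimensions by Mohammadi and Oh \cite{MO}. It was made effective by Edwards \cite{E} and, for Diophantine vectors, by Tamam and Warren \cite{TW}; these two papers use representation theory or exponential mixing, together with the shadow lemma.

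We replace all four steps by one direct argument. It needs no classification of measures, no shadow lemma, no flow boxes, and no F\o lner property of horocyclic balls.

\subsection{Equidistribution of the horocyclic flow}

Let $S=\Gamma\backslash\Hy$ be a nonelementary geometrically finite hyperbolic surface, and $\delta$ the critical exponent of $\Gamma$. The geodesic flow $(g^t)$ and the stable horocyclic flow $(h^s)$ act on $X=T^1S$, with nonwandering sets $\Omega\subset\E$. We write $\mps$ for the Bowen--Margulis--Patterson--Sullivan measure, $|\mps|$ for its total mass, and $m$ for the Burger--Roblin measure. The conditional measure of $\mps$ on the horocycle $s\mapsto h^su$ is regarded as a measure $\mu_u$ on $\R$. The normalizations are those of \cite{MS}, and are recalled in \S\ref{prelim}. The function
$$
\tau(u)=\mu_u([-1,1])
$$
is continuous and nonnegative, and $\mu_u([-t,t])=t^\delta\tau(g^{\log t}u)$.

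\begin{thm}[{\cite[Theorem 1.1]{MS}}]\label{main}
Let $u\in\E$ be non-periodic for $(h^s)$. Then $t^\delta\tau(g^{\log t}u)\to+\infty$ as $t\to+\infty$, and for every $f\in C_c(X)$,
$$
\lim_{t\to+\infty}\frac{1}{t^\delta\tau(g^{\log t}u)}\int_{-t}^tf(h^su)\,ds=\frac{m(f)}{|\mps|}.
$$
If $S$ is convex-cocompact, then $\tau$ lies between two positive constants on the compact set $\Omega$, and the convergence is uniform in $u\in\Omega$.
\end{thm}

The pointwise and the uniform statements both come from a single inequality. Let $V(1)\subset X$ be the set of vectors based in the standard cusp neighbourhoods (see \S\ref{cusps}). It is empty when $S$ is convex-cocompact.

\begin{thm}\label{estimate}
For $f\in C_c(X)$ and $\varepsilon>0$, there are $\ell_0,C>0$ with the following property. If $u\in\E$ and $g^\ell u\notin V(1)$ for some $\ell\ge\ell_0$, then for every bounded interval $I$ containing $0$,
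$$
\left|\int_If(h^su)\,ds-\frac{m(f)}{|\mps|}\,\mu_u(I)\right|\le\varepsilon\,\mu_u(I)+Ce^{\delta\ell}.
$$
\end{thm}

Two remarks make the proof short. First, seen from a cusp, the Patterson measure is periodic. The mass of an excursion into the cusp is therefore given by an explicit integral, and non-divergence amounts to summing $n^{-2\delta}$. Second, averaging along horocycles against $ds$ and averaging against $d\mu_u$ are adjoint operations, by Fubini's theorem. We use this identity three times: to apply mixing, to add up unit pieces of a long horocycle, and to pass from $d\mu_u$ to $ds$.

Several ideas are borrowed. Studying the $\mu_u$-averages first is the strategy of \cite{Sch3}, where it is credited to Burger and Fisher. Lemma \ref{nondiv} is a version for surfaces of the non-divergence theorem of \cite{Sch2}. Its proof compares each deep excursion with a shallower one, as in \cite{DS}, and uses periodicity as in \cite{Su}. Applying it at a time when the geodesic is outside the cusps is also done in \cite{Sch3}. Lemma \ref{unit} is a locally uniform form of a theorem of Babillot \cite{Ba}, proved by the equicontinuity method of \cite{Sch1,Sch3,C,Sch4}. Division by the mass of a piece of leaf, used in Lemma \ref{transfer}, is a familiar device \cite{Ro,OS}. All these lemmas are proved here in full.

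\subsection{Orbit distribution on the plane}

Let $\Gamma_0\subset\SL(2,\R)$ be the preimage of $\Gamma$. Fix any norm on $2\times2$ matrices, and put
$$
\Gamma_T=\{\gamma\in\Gamma_0:\|\gamma\|\le T\},\qquad
\vv\star\vu=\left\|\binom{\vv_x}{\vv_y}\,(-\vu_y\ \ \vu_x)\right\|.
$$
Let $\mathcal C\subset\R^2\setminus\{0\}$ be the cone over the limit set. It is the support of the invariant measure $d\bar\mu=2r^{2\delta-1}dr\,d\bar\nu$, where $\bar\nu$ is the symmetric probability measure on the circle lifting the Patterson measure. For $\vu\in\mathcal C$, $f\in C_c(\R^2\setminus\{0\})$ and $|\alpha|<1$, set
$$
N_T(f)=\frac1{T^{(1+\alpha)\delta}}\sum_{\gamma\in\Gamma_T}f\Big(\frac{\gamma\vu}{T^\alpha}\Big),\qquad
J(f)=\int\frac{f(\vv)}{(\vv\star\vu)^\delta}\,d\bar\mu(\vv).
$$

\begin{thm}[{\cite[Theorem 1.3]{MS}}]\label{plane}
If $\Gamma$ is convex-cocompact, there is $C\ge1$, depending only on $\Gamma$, such that for all $\vu\in\mathcal C$, $|\alpha|<1$ and $f\ge0$,
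$$
C^{-1}J(f)\le N_T(f)\le CJ(f)\qquad\text{for all large }T.
$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{MS}}]\label{cesaro}
Suppose that $\Gamma$ is convex-cocompact and $|\alpha|<1$, or that $\delta>2/3$ and $\alpha=0$. Then $\tau\in L^1(\mps)$, and for $\bar\mu$-almost every $\vu$ and every $f$,
$$
\lim_{Z\to+\infty}\frac1{\log Z}\int_1^ZN_T(f)\,\frac{dT}T=\frac{2\,\mps(\tau)}{|\mps|^2}\,J(f).
$$
\end{thm}

We deduce these two statements by the method of \cite{L,MW,MS}. The uniformity in Theorem \ref{estimate} lets us treat all values of $\alpha$ at once. The other results of \cite{MS}, such as the scaling $\alpha=1$, are not discussed.

Section \ref{prelim} fixes the notation and lists the classical facts that we use. Section \ref{equi} contains the whole proof of Theorems \ref{main} and \ref{estimate}. Theorems \ref{plane} and \ref{cesaro} are proved in Sections \ref{secplane} and \ref{seclog}.

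\section{Preliminaries}\label{prelim}

\subsection{Geodesic and horocyclic flows}

We identify $T^1\Hy$ with $G=\PSL(2,\R)$ and $X$ with $\Gamma\backslash G$. The group $\Gamma$ is discrete, torsion-free, nonelementary and finitely generated, with limit set $\Lambda\subset\R\cup\{\infty\}$. A vector $x\in G$ has base point $x(i)$ and endpoints $x^+=x(\infty)$, $x^-=x(0)$. The flows are $g^tx=xa_t$ and $h^sx=xn_s$, where
$$
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
n_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad a_tn_sa_{-t}=n_{e^ts}.
$$
The set $\E$ is defined by $x^+\in\Lambda$, and $\Omega$ by $x^\pm\in\Lambda$. We use the same letter for a point of $X$ and a lift to $G$. Finally, $\ve_1=\binom10$, and $|\cdot|$ is the Euclidean norm on $\R^2$.

\subsection{The Patterson--Sullivan construction}

The Patterson measure $\nu$ seen from $i$ is a probability measure with support $\Lambda$ and without atoms \cite{P,Su}. It satisfies $d\nu(\gamma\xi)=(|\vv|/|\gamma\vv|)^{2\delta}d\nu(\xi)$ for $\gamma\in\Gamma$ and $\xi=\vv_x/\vv_y$. For $x\in G$, define a measure on $\R$ by
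$$
d\mu_x(s)=\big|x\tbinom s1\big|^{2\delta}\,d\nu(x(s)).
$$
This is the usual definition, since $\log|x\binom s1|^2$ is the Busemann cocycle at $(h^sx)^-=x(s)$ between $i$ and the base point of $h^sx$. Each $\mu_x$ is a nonzero Radon measure without atoms, and $\mu_{\gamma x}=\mu_x$ for $\gamma\in\Gamma$. For $x\in\E$, the support of $\mu_x$ is $\{s:h^sx\in\Omega\}$.

Any $k\in G$ satisfies $k\binom w1=\pm k'(w)^{-1/2}\binom{k(w)}1$. This gives the change of variables
\begin{equation}\label{change}
\int\psi(s)\,d\mu_x(s)=\int\psi(k(w))\,k'(w)^\delta\,d\mu_{xk}(w).
\end{equation}
In particular,
\begin{equation}\label{scale}
\mu_{h^rx}(I)=\mu_x(I+r),\qquad\mu_{g^tx}(I)=e^{-\delta t}\mu_x(e^tI).
\end{equation}
By \eqref{change}, $x\mapsto\mu_x(\psi)$ is continuous for $\psi\in C_c(\R)$. As there are no atoms, $\tau$ is continuous. It is positive on $\Omega$.

Let $N=\{n_s\}$. The space of horocycles $G/N$, with coordinates $\xi=x^+$ and $t=\log|x\ve_1|^2$, carries the $\Gamma$-invariant measure $d\hat\mu=e^{\delta t}d\nu(\xi)\,dt$. The lifts of $\mps$ and $m$ to $G$ are given by
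\begin{equation}\label{product}
\begin{aligned}
\mps(\Theta)&=\int_{G/N}\int_\R\Theta(xn_s)\,d\mu_x(s)\,d\hat\mu(xN),\\
m(\Theta)&=\int_{G/N}\int_\R\Theta(xn_s)\,ds\,d\hat\mu(xN).
\end{aligned}
\end{equation}
On $X$, their supports are $\Omega$ and $\E$. We use the following classical theorem.

\begin{thm}[Sullivan \cite{Su}, Rudolph \cite{Ru}; see also \cite{Ba}]\label{mixing}
The measure $\mps$ is finite, and it is invariant and mixing under $(g^t)$.
\end{thm}

\subsection{Cusps}\label{cusps}

Let $\xi$ be a parabolic fixed point of $\Gamma$. A \emph{frame at $\xi$} is an element $y\in G$ such that $y(\infty)=\xi$ and $y^{-1}\operatorname{Stab}_\Gamma(\xi)\,y=\{n_j:j\in\Z\}$. It is unique up to right multiplication by $N$. For $Y\ge1$, put $H_\xi(Y)=y\{\im z>Y\}$, and let $V(Y)\subset X$ be the set of vectors based in the image of one of these horoballs. The standard description of the cusps \cite{Be,Bo} is the following:
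\begin{itemize}
\item the horoballs $H_\xi(1)$ are pairwise disjoint (Shimizu's lemma), and form finitely many $\Gamma$-orbits;
\item $\Omega\setminus V(Y)$ is compact for every $Y\ge1$.
\end{itemize}

If $y$ is a frame, then $yn_1\in\Gamma y$, so $\mu_y$ is $1$-periodic: \emph{all intervals of length $1$ have the same $\mu_y$-measure $\kappa>0$}. Since $\int|y\binom w1|^{-2\delta}d\mu_y(w)=1$, the series $\sum n^{-2\delta}$ converges. Thus $\delta>1/2$ whenever there is a cusp.

\subsection{Two adjoint averages}\label{adjoint}

For $R>0$, let $\varphi(s)=R^{-2}\max(R-|s|,0)$. This function is even and has integral $1$. We take $R=1$ everywhere except in Lemma \ref{transfer}. For a bounded Borel function $F$ on $X$, define
$$
\sP F(x)=\int\varphi(s)F(h^sx)\,d\mu_x(s),\qquad\sL F(x)=\int\varphi(s)F(h^sx)\,ds.
$$
By \eqref{scale}, $\sP F(h^rx)=\int\varphi(s-r)F(h^sx)\,d\mu_x(s)$. Hence, for $a:\R\to\R$ bounded, Borel and compactly supported, Fubini's theorem gives
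\begin{equation}\label{leaf}
\int a(r)\,\sP F(h^rx)\,dr=\int(\varphi*a)(s)\,F(h^sx)\,d\mu_x(s).
\end{equation}
Any $\theta\in C_c(X)$ is the sum of the $\Gamma$-translates of some $\Theta\in C_c(G)$. Taking $a(r)=\Theta(xn_r)$ and integrating against $\hat\mu$, we obtain from \eqref{product}
\begin{equation}\label{dual}
m(\theta\cdot\sP F)=\mps(\sL\theta\cdot F).
\end{equation}

\section{Equidistribution of horocycles}\label{equi}

\subsection{Excursions in the cusps}

\begin{lem}\label{nondiv}
Suppose that $S$ has cusps. There is $C=C(\delta)$ such that, for all $x\in X\setminus V(1)$, all $Y\ge16$ and all bounded intervals $I\ni0$,
$$
\mu_x\{s\in I:h^sx\in V(Y)\}\le C\,Y^{1/2-\delta}\,\mu_x(I).
$$
\end{lem}

\begin{proof}
For $\xi$ parabolic, let $I_\xi(Y)=\{s:x(s+i)\in H_\xi(Y)\}$. The sets $I_\xi(1)$ are pairwise disjoint and do not contain $0$. It is therefore enough to show that, whenever $I$ meets $I_\xi(Y)$,
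\begin{equation}\label{excursion}
\mu_x(I_\xi(Y))\le C\,Y^{1/2-\delta}\,\mu_x(I\cap I_\xi(1)).
\end{equation}

For such a $\xi$ we have $\xi\ne x^+$, since otherwise $I_\xi(1)$ would be empty or equal to $\R$. So we can choose the frame $y$ at $\xi$ with $y(0)=x^+$. Then $k=x^{-1}y$ sends $0$ to $\infty$, and has the form $k(w)=p-D/w$ with $D>0$. From $k^{-1}(z)=D/(p-z)$ and \eqref{change} we get, for all $Y\ge 1$ and all Borel sets $B$,
$$
I_\xi(Y)=\{s:(s-p)^2+1<D/Y\},\qquad
\mu_x(B)=D^\delta\int_{k^{-1}B}\frac{d\mu_y(w)}{|w|^{2\delta}}.
$$
In particular $D>Y\ge16$. On $k^{-1}I_\xi(Y)$ we have $|w|>\sqrt{DY}$. As $\mu_y$ is periodic and $2\delta>1$,
$$
\mu_x(I_\xi(Y))\le2\kappa D^\delta\sum_{n\ge0}\big(\sqrt{DY}+n\big)^{-2\delta}
\le\frac{4\delta}{2\delta-1}\,\kappa\sqrt D\;Y^{1/2-\delta}.
$$

The interval $I$ contains a point at distance less than $\sqrt D/4$ from $p$. It also contains $0$, and $|p|\ge\sqrt{D-1}>\sqrt D/2$. So it contains one of the two components, say $B$, of $\{\sqrt D/4\le|s-p|\le\sqrt D/2\}$. We have $B\subset I_\xi(1)$, and $k^{-1}B$ is an interval of length $2\sqrt D$ on which $|w|\le4\sqrt D$. Therefore
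$$
\mu_x(I\cap I_\xi(1))\ge D^\delta\,(4\sqrt D)^{-2\delta}\,\kappa\sqrt D=16^{-\delta}\kappa\sqrt D.
$$
This proves \eqref{excursion}.
\end{proof}

\subsection{Horocycles pushed by the geodesic flow}

In this subsection, $F$ is the sum of a constant and a function of $C_c(X)$, and $\mps(F)=0$. We write $F_\ell=F\circ g^{-\ell}$.

\begin{lem}\label{unit}
As $\ell\to+\infty$, $\sP F_\ell\to0$ uniformly on compact subsets of $\E$.
\end{lem}

\begin{proof}
We first check that the family $(\sP F_\ell)_{\ell\ge0}$ is equicontinuous. Fix $x$, and let $k\in G$ tend to the identity. By \eqref{change},
\begin{align*}
\sP F_\ell(x)&=\int_{-2}^2\varphi(k(w))\,k'(w)^\delta\,F(xn_{k(w)}a_{-\ell})\,d\mu_{xk}(w),\\
\sP F_\ell(xk)&=\int_{-2}^2\varphi(w)\,F(xkn_wa_{-\ell})\,d\mu_{xk}(w).
\end{align*}
The two arguments of $F$ differ by right multiplication by $a_\ell ba_{-\ell}$, where $b=n_{-k(w)}kn_w$. The matrix $b$ tends to the identity uniformly in $|w|\le2$. It fixes $0$, so it is lower triangular, and conjugation by $a_\ell$ only multiplies its lower left entry by $e^{-\ell}$. As $F$ is bounded and uniformly continuous, the difference of the two integrands tends to $0$ uniformly in $|w|\le2$ and $\ell\ge0$. Since $\mu_{xk}([-2,2])$ stays bounded, equicontinuity follows.

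Also $|\sP F_\ell|\le\|F\|_\infty\tau$. By Ascoli's theorem, any sequence $\ell_n\to+\infty$ has a subsequence along which $\sP F_{\ell_n}$ converges locally uniformly to a continuous function $A$. For $\theta\in C_c(X)$, \eqref{dual} and mixing give
$$
m(\theta A)=\lim_n\mps(\sL\theta\cdot F_{\ell_n})=0.
$$
Hence $A$ vanishes on $\supp m=\E$.
\end{proof}

We now add up these unit pieces.

\begin{prop}\label{long}
For every $\varepsilon>0$ there are $\ell_0,C>0$ such that, for all $\ell\ge\ell_0$, all $x\in\E\setminus V(1)$ and all bounded intervals $I\ni0$,
$$
\left|\int_IF_\ell(h^sx)\,d\mu_x(s)\right|\le\varepsilon\,\mu_x(I)+C.
$$
\end{prop}

\begin{proof}
We may assume $|F|\le1$. By Lemma \ref{nondiv}, we can fix $Y$, independent of $x$ and $I$, such that the indicator function $\chi$ of $V(Y)$ satisfies
$$
\int_I\chi(h^sx)\,d\mu_x(s)\le\varepsilon\,\mu_x(I).
$$
(Without cusps, $\chi=0$.) The set $K=\Omega\setminus V(Y)$ is compact, and so is $K'=\bigcup_{|s|\le1}h^sK\subset\E$. We claim that for $\ell$ larger than some $\ell_0$,
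\begin{equation}\label{pointwise}
|\sP F_\ell(z)|\le\varepsilon\,\mu_z([-2,2])+\sP\chi(z)\qquad\text{for all }z\in\E.
\end{equation}
For $z\in K'$ this follows from Lemma \ref{unit}, because $\mu_z([-2,2])\ge\min_K\tau>0$. For $z\notin K'$, we have $h^sz\in\Omega\setminus K\subset V(Y)$ for $\mu_z$-almost every $s\in[-1,1]$, so $|\sP F_\ell(z)|\le\sP\chi(z)$.

Let $I'=\{r:[r-2,r+2]\subset I\}$ and $\psi=\varphi*\one_{I'}$, so that $0\le\psi\le\one_I$. Put $z=h^rx$ in \eqref{pointwise} and integrate over $r\in I'$. By \eqref{leaf},
$$
\left|\int\psi(s)F_\ell(h^sx)\,d\mu_x(s)\right|\le4\varepsilon\,\mu_x(I)+\int\psi(s)\chi(h^sx)\,d\mu_x(s).
$$
The remaining weight $\one_I-\psi$ vanishes outside two intervals of length $6$. In each of them, the set of $s$ with $h^sx\in K$ has $\mu_x$-measure at most $C_0=\max_{z\in K}\mu_z([-6,6])$. Thus
$$
\left|\int(\one_I-\psi)(s)F_\ell(h^sx)\,d\mu_x(s)\right|\le2C_0+\int(\one_I-\psi)(s)\chi(h^sx)\,d\mu_x(s).
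$$
The sum of the two bounds is at most $5\varepsilon\mu_x(I)+2C_0$. Replacing $\varepsilon$ by $\varepsilon/5$ ends the proof.
\end{proof}

\subsection{From $d\mu_u$ to $ds$}

\begin{lem}\label{transfer}
For every $f\in C_c(X)$ there are $F\in C_c(X)$ and $R>0$ such that $\mps(F)=m(f)$ and, for all $u\in X$ and all bounded intervals $I$,
$$
\left|\int_If(h^ru)\,dr-\int_IF(h^su)\,d\mu_u(s)\right|\le4R\,\|f\|_\infty.
$$
\end{lem}

\begin{proof}
No $\mu_x$ is zero, so the open sets $\{x:\mu_x((-R,R))>0\}$ increase to $X$. Choose $R$ in \S\ref{adjoint} so large that the continuous function $\sP1$ is positive on $\supp f$. Then $f=\theta\cdot\sP1$ with $\theta\in C_c(X)$. Put $F=\sL\theta$. By \eqref{dual}, $\mps(F)=m(f)$. The difference to be estimated equals
$$
\iint\big(\one_I(r)-\one_I(s)\big)\,\varphi(s-r)\,\theta(h^ru)\,d\mu_u(s)\,dr.
$$
The integrand vanishes unless $r$ is within $R$ of an endpoint of $I$. For each $r$, the inner integral is at most $|\theta\cdot\sP1|(h^ru)\le\|f\|_\infty$ in absolute value.
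\end{proof}

\subsection{Proofs of Theorems \ref{estimate} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{estimate}]
Take $F$ from Lemma \ref{transfer}, and let $c=m(f)/|\mps|$, so that $\mps(F-c)=0$. Apply Proposition \ref{long} to $F-c$, the vector $x=g^\ell u$ and the interval $e^{-\ell}I$. By \eqref{scale},
\begin{align*}
\left|\int_I(F-c)(h^su)\,d\mu_u(s)\right|
&=e^{\delta\ell}\left|\int_{e^{-\ell}I}(F-c)(g^{-\ell}h^sx)\,d\mu_x(s)\right|\\
&\le\varepsilon\,\mu_u(I)+Ce^{\delta\ell}.
\end{align*}
Lemma \ref{transfer} replaces $\int_IF(h^su)\,d\mu_u(s)$ by $\int_If(h^su)\,ds$, at the cost of increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Horocycles centred at parabolic points are periodic, so $u^+$ is not parabolic. A geodesic ray contained in the union of the disjoint open horoballs $H_\xi(1)$ lies in one of them, and ends at its centre. Hence every vector $v$ with $v^+=u^+$ satisfies $g^\ell v\notin V(1)$ for arbitrarily large $\ell$.

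Apply this first to a vector $v\in\Omega$ on the horocycle of $u$. For arbitrarily large $\ell$,
$$
\mu_u(\R)=\mu_v(\R)\ge e^{\delta\ell}\tau(g^\ell v)\ge e^{\delta\ell}\min_{\Omega\setminus V(1)}\tau.
$$
So $t^\delta\tau(g^{\log t}u)=\mu_u([-t,t])\to+\infty$. Apply it next to $v=u$. Given $\varepsilon$, fix one $\ell\ge\ell_0$ with $g^\ell u\notin V(1)$. Theorem \ref{estimate} gives, for all large $t$,
$$
\left|\frac1{\mu_u([-t,t])}\int_{-t}^tf(h^su)\,ds-\frac{m(f)}{|\mps|}\right|
\le\varepsilon+\frac{Ce^{\delta\ell}}{\mu_u([-t,t])}\le2\varepsilon.
$$

If $S$ is convex-cocompact, then $\tau$ is continuous and positive on the compact set $\Omega$. We may take $\ell=\ell_0$ for all $u\in\Omega$, and $\mu_u([-t,t])\ge t^\delta\min_\Omega\tau$. The convergence is therefore uniform.
\end{proof}

\section{From horocycles to the plane}\label{secplane}

\subsection{Orbit sums as horocyclic integrals}

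For $\vv\ne0$, let $\Psi(\vv)\in\SL(2,\R)$ be the matrix with columns $\vv$ and $|\vv|^{-2}\binom{-\vv_y}{\vv_x}$. Every $x\in\SL(2,\R)$ can be written uniquely as $x=\Psi(x\ve_1)n_{c(x)}$. The map $xN\mapsto\pm x\ve_1$ identifies $\hat\mu$ with $\bar\mu$ on even functions.

Fix $\vu\in\mathcal C$, and put $u=\Gamma\Psi(\vu)\in\E$. Both $N_T(f)$ and $J(f)$ depend only on the even part of $f$. By linearity, it suffices to consider even $f\ge0$. Given $\lambda>1$, a partition of unity writes such an $f$ as a finite sum of functions to which the next lemma applies.

\begin{lem}\label{sandwich}
Suppose that $\Gamma$ is convex-cocompact and $|\alpha|<1$, or that $u$ is non-periodic and $\alpha=0$. Let $f\ge0$ be even, with $\rho\le\vv\star\vu\le\lambda\rho$ on $\supp f$ for some $\rho>0$. Then there are $a,b\in\R$ such that, for large $T$ and $t=(1-\alpha)\log T$,
$$
\lambda^{-3}J(f)\,\tau(g^{t+a}u)\le\frac{|\mps|}2\,N_T(f)\le\lambda^3J(f)\,\tau(g^{t+b}u).
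$$
\end{lem}

\begin{proof}
If $J(f)=0$, then $f$ vanishes on $\mathcal C$ and $N_T(f)=0$. Assume $J(f)>0$. The function
$$
\bar f(\Gamma x)=\frac12\sum_{\gamma\in\Gamma_0}f(\gamma x\ve_1)\,\varphi(c(\gamma x))
$$
belongs to $C_c(X)$, and $m(\bar f)=\bar\mu(f)$ by \eqref{product}. Put $\vu_T=T^{-\alpha}\vu$, so that $\Gamma\Psi(\vu_T)$ is the vector $u_T=g^{-2\alpha\log T}u$. With $c_\gamma=c(\gamma\Psi(\vu_T))$, we have for $q>0$
$$
B_T(q):=2\int_{|s|\le qT^{1+\alpha}}\bar f(h^su_T)\,ds
=\sum_{\gamma\in\Gamma_0}f(\gamma\vu_T)\int_{|s|\le qT^{1+\alpha}}\varphi(c_\gamma+s)\,ds.
$$
If $\vv=\gamma\vu_T$ lies in $\supp f$, then expanding $\gamma=\Psi(\vv)n_{c_\gamma}\Psi(\vu_T)^{-1}$ in $c_\gamma$ gives
$$
\|\gamma\|=|c_\gamma|\,T^{-\alpha}\,(\vv\star\vu)+O(T^{|\alpha|}).
$$
For large $T$, therefore, $|c_\gamma|\le\lambda^{-2}\rho^{-1}T^{1+\alpha}+1$ implies $\|\gamma\|\le T$, which in turn implies $|c_\gamma|\le\lambda\rho^{-1}T^{1+\alpha}-1$. Thus
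\begin{equation}\label{between}
B_T(\lambda^{-2}\rho^{-1})\le\sum_{\gamma\in\Gamma_T}f(\gamma\vu_T)\le B_T(\lambda\rho^{-1}).
\end{equation}

For fixed $q$, we claim that as $T\to+\infty$,
\begin{equation}\label{equiv}
B_T(q)\sim\frac{2\bar\mu(f)}{|\mps|}\;q^\delta\,T^{(1+\alpha)\delta}\,\tau(g^{t+\log q}u).
\end{equation}
The factor after the fraction is $\mu_{u_T}([-qT^{1+\alpha},qT^{1+\alpha}])$. If $\alpha=0$, the claim is Theorem \ref{main}. If $\Gamma$ is convex-cocompact, the orbit $(g^ru)$ is asymptotic to the compact set $\Omega$, so
\begin{equation}\label{taubound}
\tfrac12\min_\Omega\tau\le\tau(g^ru)\le2\max_\Omega\tau\qquad\text{for large }r.
\end{equation}
The factor then tends to infinity, and \eqref{equiv} follows from Theorem \ref{estimate}, which holds with $\ell=\ell_0$ at every point of $\E$.

Finally, $J(f)\le\rho^{-\delta}\bar\mu(f)\le\lambda^\delta J(f)$ and $\delta\le1$. The lemma follows from \eqref{between} and \eqref{equiv}.
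\end{proof}

\subsection{Proof of Theorem \ref{plane}}

Take $\lambda=2$, insert \eqref{taubound} in Lemma \ref{sandwich}, and sum over the partition of unity. The resulting constants depend only on $\Gamma$.\qed

\section{Logarithmic averages}\label{seclog}

\subsection{Integrability of $\tau$}

If $\Gamma$ is convex-cocompact, then $\tau$ is bounded on $\Omega$. In the presence of cusps, we need the sufficiency part of \cite[Theorem 1.7]{MS}, which also follows from periodicity.

\begin{lem}
If $\delta>2/3$, then $\tau\in L^1(\mps)$.
\end{lem}

\begin{proof}
It suffices to work in one cusp, with frame $y$. For $Y\ge1$, consider the vectors $x$ based at a point $y(z)$ with $Y\le\im z\le2Y$. The map $k=x^{-1}y$ sends $z$ to $i$, so $k'(w)=(1+k(w)^2)\im z/|z-w|^2$. By \eqref{change} and periodicity,
$$
\tau(x)\le2^\delta\int\Big(\frac{\im z}{|z-w|^2}\Big)^\delta d\mu_y(w)=O(Y^{1-\delta}).
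$$
In the coordinates $w^\pm=y^{-1}(x^\pm)$, formula \eqref{product} reads
$$
d\mps=|w^+-w^-|^{-2\delta}\,d\mu_y(w^+)\,d\mu_y(w^-)\,dt,
$$
and modulo $\Gamma$ we may take $w^-\in[0,1)$. A geodesic spends a bounded time in the strip $Y\le\im z\le2Y$, and meets it only if $|w^+-w^-|\ge2Y$. So our set of vectors has measure $O(Y^{1-2\delta})$ in $X$, and contributes $O(Y^{2-3\delta})$ to $\mps(\tau)$. Now sum over $Y=2^j$, $j\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{cesaro}}

By Birkhoff's theorem, $\mps$-almost every $u$ satisfies
\begin{equation}\label{generic}
\lim_{t\to+\infty}\frac1t\int_0^t\tau(g^ru)\,dr=\frac{\mps(\tau)}{|\mps|}.
\end{equation}
This property depends only on the horocycle of $u$. Indeed, let $u'=h^su$ and $\eta>0$. For large $r$, the interval $[-e^r,e^r]+s$ is contained in $[-e^{r+\eta},e^{r+\eta}]$. So \eqref{scale} gives $\tau(g^ru')\le e^{\delta\eta}\tau(g^{r+\eta}u)$, and the same holds with $u$ and $u'$ exchanged.

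Since no $\mu_x$ is zero, \eqref{product} shows that \eqref{generic} holds for $u=\Gamma\Psi(\vu)$ and $\bar\mu$-almost every $\vu$. Almost every such $u$ is non-periodic, because $\nu$ has no atoms and there are only countably many parabolic points.

For these $\vu$, integrate the inequalities of Lemma \ref{sandwich} against $dT/T$, use \eqref{generic}, and sum over the partition of unity. For $f\ge0$, every limit point of $\frac1{\log Z}\int_1^ZN_T(f)\,\frac{dT}T$ then lies between $\lambda^{-3}$ and $\lambda^3$ times $2\mps(\tau)J(f)/|\mps|^2$. Letting $\lambda\to1$ completes the proof.\qed

\end{document}
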